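\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mod}{\operatorname{Mod}}
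\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Bor}{\Sp^{BS^1}}
\newcommand{\Borfil}{\Sp^{BS^1}_{fil}}
\numberwithin{equation}{section}

\title[The stable homotopy type from Floer homology]{Recovering the stable homotopy type from Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectral symplectic cohomology of a stably framed Liouville manifold, with its Borel circle action and its action filtration, determines the integral stable homotopy type of the manifold. This answers a question of C\^ot\'e and Kartal. The reconstruction is functorial, and rests on an $E_\infty$-retraction of a generalized Tate construction of the sphere spectrum onto the sphere spectrum. We also show that the result is optimal: for a manifold of the form $N\times\bC$, the filtered equivariant spectrum is in turn determined by the dimension and the stable homotopy type.
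\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
The symplectic cohomology of a Liouville manifold $M$ vanishes whenever $M=N\times\bC$ \cite{Cie02,Oan06}, so by itself it says little about the topology of $M$. Some of the topology reappears if one keeps track of loop rotation and of the action filtration. Albers--Cieliebak--Frauenfelder \cite{ACF16} and Zhao \cite{Zha19} used these two structures to recover rational homology.

Building on work of Large \cite{Lar21}, C\^ot\'e and Kartal \cite{CK23,CK24} lifted both structures to the sphere spectrum. For stably framed $M$ they obtain a filtered Borel $S^1$-spectrum $SH_S(M,\bS)$, whose filtration is well defined only up to passing to subsequences. The main theorem of \cite{CK24} computes a completed Tate cohomology of this object with coefficients in a complex oriented ring spectrum. From it they extract information about the Morava $K$-theories of $M$, the groups $KU_*(M)$, and $H_*(M,\bZ)$ as an ungraded group. They ask whether $SH_S(M,\bS)$ remembers the whole stable homotopy type of $M$ \cite[Question 1.1]{CK24}. In the same direction, Rezchikov \cite{Rez24} predicts that a conjectural genuine $S^1$-equivariant refinement of symplectic cohomology has the Spanier--Whitehead dual of $M$ as its geometric fixed points.

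We answer the question affirmatively, using only the Borel action. We also show that no finer homotopy invariant of $M$ can be recovered in general.

\subsection{Summary of results}
Let $\Borfil$ be the category of filtered Borel $S^1$-spectra of \cite{CK24}.

\begin{restate}{Theorem \ref{thm:main}}
There is a functor $\Psi:\Borfil\to\Sp$ such that, for every stably framed Liouville manifold $M$,
\[
\Psi(SH_S(M,\bS))\simeq\Sigma^\infty(M/\partial_\infty M).
\]
\end{restate}

\begin{restate}{Corollary \ref{cor:type}}
The filtered $S^1$-equivariant homotopy type of $SH_S(M,\bS)$ determines $\dim M$ and the spectrum $\Sigma^\infty M_+$.
\end{restate}

No prime is inverted or completed at. In particular one recovers every generalized homology theory of $M$, complex oriented or not, with its grading and its stable operations.

To explain the construction, let $V_k$ be the sum of the characters of $S^1$ of weights $1,\dots,k$. For a Borel $S^1$-spectrum $E$ put $E^\tau=\colim_k(S^{V_k}\otimes E)^{hS^1}$. This is a module over the $E_\infty$-ring $A=\bS^\tau$. The Floer theory of \cite{CK24} quickly gives $SH_S(M,\bS)^\tau\simeq A\otimes\Sigma^\infty(M/\partial_\infty M)$. The difficulty is to undo the tensor product with $A$, a ring which is neither bounded below nor of finite type. The functor $\Psi$ is the base change of $(-)^\tau$ along the following map.

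\begin{restate}{Theorem \ref{thm:aug}}
There is a map of $E_\infty$-rings $A\to\bS$.
\end{restate}

Our second Floer-theoretic result is a converse to Corollary \ref{cor:type}.

\begin{restate}{Theorem \ref{thm:product}}
Let $N$ be a stably framed Liouville manifold and let $M=N\times\bC$. Then $SH_S(M,\bS)$ is equivalent to the filtered spectrum $\big(S^{V_k}\otimes\Sigma^\infty(M/\partial_\infty M)\big)_{k\geq1}$.
\end{restate}

\begin{restate}{Corollary \ref{cor:iff}}
The filtered equivariant spectra $SH_S(N\times\bC,\bS)$ and $SH_S(N'\times\bC,\bS)$ are equivalent if and only if $\dim N=\dim N'$ and $\Sigma^\infty N_+\simeq\Sigma^\infty N'_+$.
\end{restate}

Thus the fundamental group and the cup product are not remembered. The integral sphere spectrum is also needed. Example \ref{ex:genus} gives two Weinstein manifolds which are not stably equivalent, although their filtered equivariant symplectic cohomologies agree after localizing at any prime, and after smashing with any complex oriented ring spectrum.

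\subsection{Methods and earlier work}
The construction of $SH_S(M,\bS)$ and of its building blocks is quoted from \cite{CK23,CK24}; Section \ref{sec:input} lists what we use. The stable framing is the hypothesis under which those papers define the invariant.

The functor $(-)^\tau$ is a generalized Tate construction in the sense of Greenlees--May \cite{GM95}, and we handle it with the methods of Nikolaus--Scholze \cite{NS18}. The deep homotopy-theoretic input is the Segal conjecture for $C_p$ \cite{Lin80,Gun80}. The $p$-adic cohomotopy of $BS^1$, which we rederive along the way, is known \cite{Rav84,CDD11}. Recovering fixed points from Borel data at a single prime is the subject of Smith theory; see Dwyer--Wilkerson \cite{DW91}, and Burklund--Subramanian \cite{BS26}, who recover the mod $p$ cochains of $C_p$-fixed points by a base change from the tilt of a Tate construction. Here all primes have to be treated together, and the essential points are the equality $\pi_0A=\bZ$ and the vanishing of the other even rational homotopy groups of $A$. Ultraproducts of spectra are used as in \cite{BSS20}.

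The proof of Theorem \ref{thm:product} combines the Smith inequality, whose Floer-theoretic versions appear in \cite{Sei15,ShZ21}, with contact forms that are thin in the $\bC$ direction, as in \cite{Cie02,Zho21}.

\section{Filtered equivariant spectra and Tate constructions}

\subsection{Reminders in homotopy theory}

\subsubsection{Conventions}
Categories are $\infty$-categories, and $\Bor$ is the category of Borel $S^1$-spectra. We identify a pointed space with its suspension spectrum. A spectrum with no specified action has the trivial one. We write $E_p$ for the $p$-completion of $E$ and $F(-,-)$ for function spectra. When $S^1/C_d$ acts on an object, we regard this as an action of $S^1$ through the $d$-th power isomorphism. For a representation $V$, let $a_V:S^0\to S^V$ be the inclusion. Let $L^i$ be the character of weight $i$, so that $V_k=L^1\oplus\dots\oplus L^k$.

Let $\cI\subset\Bor$ be the thick subcategory generated by the $(S^1/C_d)_+$, $d\geq1$, and let $\cB$ be the thick subcategory generated by $\cI$ and $\bS$. The category $\cB$ contains all finite pointed $S^1$-CW complexes and is closed under smash products. It is closed under duals, since the dual of $(S^1/C_d)_+$ is $\Sigma^{-1}(S^1/C_d)_+$, and $\cI$ is an ideal in it. The Thom spectrum $(S^1/C_d)^\nu$ of a virtual equivariant bundle has the form $S^{-W}\otimes K$, where $W$ is a real representation and $K$ is the Thom space of an equivariant bundle over $S^1/C_d$. It therefore lies in $\cI$.

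\subsubsection{Filtered objects}
The category $\Borfil$ is obtained from the category of sequences $X_1\to X_2\to\cdots$ in $\Bor$ by inverting the maps from a sequence to its subsequences \cite[Def.\ 2.4]{CK24}. By cofinality, any functor $G$ from $\Bor$ to a category with sequential colimits extends to $\Borfil$ by the formula
\begin{equation}\label{eq:extend}
G(X)=\colim_kG(X_k).
\end{equation}

\begin{lem}\label{lem:ind}
Two sequences $X,X'$ in $\cB$ whose colimits in $\Ind(\cB)$ are equivalent are equivalent in $\Borfil$.
\end{lem}
\begin{proof}
The terms are compact in $\Ind(\cB)$. Factoring the equivalence and its inverse alternately through finite stages gives a sequence $X_{i_1}\to X'_{j_1}\to X_{i_2}\to X'_{j_2}\to\cdots$, in which the composite of two consecutive maps is homotopic to a transition map of $X$ or $X'$. A sequence is determined up to equivalence by the homotopy classes of its maps. So the odd and even parts of this sequence are equivalent to subsequences of $X$ and $X'$.
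\end{proof}

\subsection{Localized fixed points}

\begin{defn}
For $E\in\Bor$, let $E^\tau=\colim_k(S^{V_k}\otimes E)^{hS^1}$. Let $A=\bS^\tau$.
\end{defn}

Let $\widetilde S$ be the colimit of the $S^{V_k}$ in $\Ind(\cB)$. Call $X\in\Ind(\cB)$ \emph{local} if its mapping spectra from all objects of $\cI$ vanish.

\begin{lem}\label{lem:tau}
\leavevmode
\begin{enumerate}
\item For $X\in\Ind(\cB)$, the map $X\to\widetilde S\otimes X$ is the localization of $X$ away from $\cI$.
\item $A$ is an $E_\infty$-ring, and $(-)^\tau$ lifts to an exact functor $\Bor\to\Mod_A$. This functor vanishes on $\cI$ and is symmetric monoidal on $\cB$. In particular $Y^\tau\simeq A\otimes Y$, naturally in the finite spectrum $Y$.
\item For an $E_\infty$-ring $R$, an exact symmetric monoidal functor $\cB\to\Mod_R$ which vanishes on $\cI$ induces an $E_\infty$-map $A\to R$.
\end{enumerate}
\end{lem}
\begin{proof}
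The fibre of $a_{V_k}$ is $S(V_k)_+\in\cI$, so the fibre of $X\to\widetilde S\otimes X$ lies in $\Ind(\cI)$. If $d$ divides $i$, then $a_{L^i}$ is $C_d$-equivariantly null, so $a_{L^i}\otimes(S^1/C_d)_+$ is null. Hence $\widetilde S\otimes(S^1/C_d)_+=0$, and by duality $\widetilde S\otimes X$ is local. This proves (1).

The Verdier quotient $\cB/\cI$ is symmetric monoidal, with the usual universal property, and $\Ind(\cB/\cI)$ is the category of local objects \cite[Prop.\ I.3.5, Thm.\ I.3.6]{NS18}. Its unit is a compact generator, so it is the symmetric monoidal category of modules over the endomorphism ring of the unit \cite[Prop.\ 7.1.2.7]{Lur17}. Consider the restricted Yoneda functor followed by localization,
\[
\Bor\to\Ind(\cB)\to\Ind(\cB/\cI).
\]
By (1), the mapping spectrum from the unit to the image of $E$ is $\colim_kF(S^{-V_k},E)^{hS^1}=E^\tau$. This gives (2). A functor as in (3) factors through $\cB/\cI$, and we take the induced map on endomorphism rings of the units.
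\end{proof}

\subsection{Iterated Tate constructions}
Fix a prime $p$. Let $\Theta=\Theta_p$ be the endofunctor $E\mapsto E^{tC_p}$ of $\Bor$, with the residual action of $S^1/C_p$, and let $\Theta^j$ be its $j$-th iterate. We use the following facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\Theta$ is exact and lax symmetric monoidal. It vanishes on objects which, as $C_p$-spectra, are finite extensions of induced ones \cite[\S I.3]{NS18}.
\item\label{T2} If $E$ is bounded below, then $\Theta E$ is $p$-complete and $\Theta E\simeq\Theta(E_p)$ \cite[Lem.\ I.2.9]{NS18}.
\item\label{T3} If $Y$ is a finite spectrum with trivial $C_p$-action, then $Y\to Y^{hC_p}\to Y^{tC_p}$ is a $p$-completion \cite{Lin80,Gun80}.
\item\label{T4} If $E$ is bounded below, the fibre of $E^{hC_{p^v}}\to(\Theta E)^{hC_{p^{v-1}}}$ is $E_{hC_{p^v}}$. After $p$-completion, the fibre of $E^{hS^1}\to(\Theta E)^{hS^1}$ is $\Sigma E_{hS^1}$ \cite[Cor.\ I.4.3, Lem.\ II.4.1, II.4.2]{NS18}.
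\end{enumerate}

\begin{lem}\label{lem:segal}
Let $K$ be a finite pointed $S^1$-CW complex, $W$ a real representation, $j\geq1$ and $C=C_{p^j}$. Naturally in $K$,
\[
\Theta^j(S^{-W}\otimes K)\simeq(S^{-W^C}\otimes K^C)_p.
\]
In particular $\Theta^j((S^1/C_d)^\nu)$ vanishes if $p^j\nmid d$. Otherwise it is the $p$-completed Thom spectrum of $\nu^C$ over the circle $S^1/C_d$.
\end{lem}
\begin{proof}
By \ref{T2} it suffices to treat $j=1$. The cofibres of both maps in
\[
S^{-W}\otimes K\longleftarrow S^{-W}\otimes K^{C_p}\longrightarrow S^{-W^{C_p}}\otimes K^{C_p}
\]
are built from finitely many free $C_p$-cells, so $\Theta$ inverts these maps. The action on the last term factors through $S^1/C_p$. The map in \ref{T3} is then equivariant, and gives the result.
\end{proof}

Write $h(E)$ for the total dimension of $H_*(E,\bF_p)$. The next lemma is the Smith inequality.

\begin{lem}\label{lem:smith}
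For $E\in\cB$ and $j\geq0$, the spectrum $\Theta^jE$ is bounded below and $h(\Theta^jE)\leq h(E)$.
\end{lem}
\begin{proof}
Let $\cB'$ be the thick subcategory generated by the objects of $\cB$ and their $p$-completions. Its objects are bounded below, and $\Theta$ preserves it by Lemma \ref{lem:segal}. So it suffices to prove $h(\Theta E)\leq h(E)$ for $E\in\cB'$. The natural map
\[
\Theta E\otimes\Theta H\bF_p\longrightarrow\Theta(E\otimes H\bF_p)
\]
is an equivalence. Indeed, it depends only on the $C_p$-action, neither side changes when $E$ is $p$-completed, and it is an equivalence for $E=\bS$ and $E=(C_p)_+$. The $H\bF_p$-module $\Theta H\bF_p$ has one copy of $\bF_p$ in each degree, so $\pi_0$ of the source has dimension $h(\Theta E)$. The Postnikov filtration of $E\otimes H\bF_p$ shows that $\pi_0$ of the target has dimension at most $h(E)$.
\end{proof}

\section{An augmentation of \texorpdfstring{$A$}{A}}

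We first map $A$ to each $p$-complete sphere, and then show that these maps descend to $\bS$.

\subsection{The \texorpdfstring{$p$}{p}-adic augmentations}

\begin{prop}\label{prop:padic}
For every prime $p$ there is an $E_\infty$-map $A\to\bS_p$.
\end{prop}
\begin{proof}
Choose a nonprincipal ultrafilter $\cU$ on the positive integers, and define $G:\cB\to\Sp$ by
\[
G(E)=\Big(\colim_{J\in\cU}\prod_{j\in J}\Theta^jE\Big)_p.
\]
This functor is exact and lax symmetric monoidal. It vanishes on $\cI$, because $\Theta^j((S^1/C_d)_+)=0$ for all large $j$.

By \ref{T2} and \ref{T3}, the unit $\bS\to\Theta^j\bS$ is a $p$-completion for every $j\geq1$. On homotopy groups, the reduction mod $p$ of the unit $\bS\to G(\bS)$ is therefore the diagonal map from $\pi_i(\bS/p)$ to its ultrapower. These groups are finite, so the diagonal is an isomorphism. Thus $G(\bS)\simeq\bS_p$ as $E_\infty$-rings, and $G$ lifts to $\Mod_{\bS_p}$.

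The map $G(E)\otimes_{\bS_p}G(E')\to G(E\otimes E')$ is an equivalence for $E=\bS$, and also for $E\in\cI$, where both sides vanish. Hence it is always an equivalence, and Lemma \ref{lem:tau}(3) applies.
\end{proof}

\subsection{The even homotopy groups of \texorpdfstring{$A$}{A}}

\begin{prop}\label{prop:even}
Let $V$ be a complex representation with $V^{S^1}=0$. Then $\pi_0(S^V)^{hS^1}$ is infinite cyclic, generated by $a_V$, and $\pi_i(S^V)^{hS^1}$ is torsion for even $i\neq0$. Consequently $\pi_0A=\bZ$, and $\pi_iA\otimes\bQ=0$ for even $i\neq0$.
\end{prop}
\begin{proof}
For a complex representation $W$, put $P_W=\Sigma(S^W)_{hS^1}$. This spectrum has finite type and has cells only in odd positive dimensions. So $\pi_iP_W$ is finite for even $i$, and zero for $i\leq0$.

Fix a prime $p$ and put $D_W=((S^W)_p)^{hS^1}$. By \ref{T4} and Lemma \ref{lem:segal}, there are fibre sequences
\begin{equation}\label{eq:phi}
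(P_W)_p\longrightarrow D_W\xrightarrow{\ \varphi\ }D_{W^{C_p}},
\end{equation}
and $\varphi$ is natural for inclusions of representations. Each $\varphi$ is an isomorphism on $\pi_0$.

\emph{Step 1: the zero representation.} Let $\psi$ be the self-map of $D_0=F(BS^1_+,\bS_p)$ given by pullback along $BS^1\to B(S^1/C_p)$. It is obtained by applying $(-)^{h(S^1/C_p)}$ to $\bS_p\to\bS_p^{hC_p}$. By the description of the equivalence in \ref{T3}, we have $\varphi\psi\simeq\mathrm{id}$. Hence $\psi$ is injective on homotopy groups and $\pi_iD_0=\pi_i(P_0)_p\oplus\psi(\pi_iD_0)$. It follows that the cofibre of $\psi^j$ has homotopy groups $(\pi_i(P_0)_p)^{\oplus j}$, and that the maps in the tower of these cofibres induce the projections.

The limit of $D_0$ along $\psi$ is $F(K(\bZ[1/p],2)_+,\bS_p)\simeq\bS_p$, since $K(\bZ[1/p],2)$ is $\bF_p$-acyclic. The resulting map $\bS_p\to D_0$ is the unit, which is split by restriction to a point. Taking the limit of the cofibre sequences of the $\psi^j$ gives
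\begin{equation}\label{eq:D0}
\pi_iD_0\cong\pi_i\bS_p\oplus\prod_{j\geq0}\pi_i(P_0)_p.
\end{equation}
In particular the unit induces an isomorphism $\bZ_p\cong\pi_0D_0$.

\emph{Step 2: the representation $V$, uniformly in $p$.} Choose $j$ with $V^{C_{p^j}}=0$. By naturality, the composite of $a_V:D_0\to D_V$ with $\varphi^j:D_V\to D_0$ is the $j$-th iterate of $\varphi:D_0\to D_0$. So $a_V$ is an isomorphism on $\pi_0$, and $\pi_0D_V=\bZ_p\cdot a_V$.

For even $i\neq0$, \eqref{eq:phi} and \eqref{eq:D0} show that $\pi_iD_V$ is killed by the integer
\[
|\pi_i\bS|\cdot|\pi_iP_0|\cdot\prod_{d\,:\,V^{C_d}\neq0}|\pi_iP_{V^{C_d}}|.
\]
The product is finite and does not depend on $p$. Put $\widehat\bS=\prod_p\bS_p$, so that $(S^V\otimes\widehat\bS)^{hS^1}$ is the product over $p$ of the spectra $D_V$. We conclude that its $\pi_i$ is torsion for even $i\neq0$, and that its $\pi_0$ is $\widehat\bZ\cdot a_V\cong\widehat\bZ$.

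\emph{Step 3: integrality.} Since the positive stable stems are finite, the cofibre of $\bS\to\widehat\bS$ is $H\Lambda$, where $\Lambda=\widehat\bZ/\bZ$ is torsion free. Let $V=L^{k_1}\oplus\dots\oplus L^{k_e}$. The Thom isomorphism gives $\pi_i(S^V\otimes H\Lambda)^{hS^1}=H^{2e-i}(BS^1,\Lambda)$, which vanishes for odd $i$. For even $i$ we therefore have an exact sequence
\[
0\to\pi_i(S^V)^{hS^1}\to\pi_i(S^V\otimes\widehat\bS)^{hS^1}\to H^{2e-i}(BS^1,\Lambda).
\]
This settles the case $i\neq0$. For $i=0$, the last map sends $x\cdot a_V$ to the class of $x\in\widehat\bZ$ in $\Lambda$ times the Euler class of $V$. The Euler class is $k_1\cdots k_e\neq0$ times a generator of $H^{2e}(BS^1,\bZ)$. As $\Lambda$ is torsion free, the kernel is $\bZ\cdot a_V$.

The statements about $A$ follow by taking the colimit over the $V_k$.
\end{proof}

The same calculation gives $\pi_iA\cong\widehat\bZ/\bZ$ for odd $i\leq-3$. Maps from $A$ to a discrete ring are thus not controlled by $\pi_0A$ for connectivity reasons. We use parity instead.

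\subsection{A rational descent lemma}
The formality argument in the following proof is classical; compare \cite{HS79}.

\begin{lem}\label{lem:rational}
Let $C$ be an $E_\infty$-algebra over $\bQ$ with $\pi_0C=\bQ$ and $\pi_iC=0$ for even $i\neq0$. Let $\Gamma$ be a nonzero discrete commutative $\bQ$-algebra. Then every $E_\infty$-map $f:C\to H\Gamma$ factors through $H\bQ$.
\end{lem}
\begin{proof}
Put $C'=C\times_{H\Gamma}H\bQ$. It suffices to find a section of $C'\to C$. The algebra $C'$ is augmented over $\bQ$, and its augmentation ideal $J$ is the fibre of $f$. Since $\pi_0f$ is injective, $H=\pi_*J$ is concentrated in odd degrees, and it surjects onto $\pi_{\mathrm{odd}}C$.

Represent $C'$ by an augmented commutative differential graded algebra \cite[Prop.\ 7.1.4.11]{Lur17}. We claim that $J$ is equivalent, as a nonunital algebra, to $H$ with zero product. Let $\Omega\to H$ be the bar--cobar resolution of the latter \cite[\S11.3, \S13.1]{LV12}. It is the free nonunital graded commutative algebra on the desuspension $U=\bigoplus_{i\geq1}U_i$ of the cofree conilpotent Lie coalgebra on $\Sigma H$, graded by word length. We have $U_1=H$, $dU_1=0$ and $dU_i\subset\operatorname{Sym}^2(U_{<i})$, and the homology of $\Omega$ is $U_1$. Since $\Sigma H$ is even, $U$ is odd.

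Define a map $\Omega\to J$ by induction. Send $U_1$ to cycles representing $H$. Given the map on $U_{<i}$ and a homogeneous basis element $x\in U_i$, the image of $dx$ is a cycle of even degree. It is therefore a boundary, and we send $x$ to a primitive. The resulting map is a quasi-isomorphism, which proves the claim.

Thus $C'$ is the trivial square-zero extension $\bQ\oplus H$. Choose a graded subspace $H'\subset H$ mapping isomorphically onto $\pi_{\mathrm{odd}}C$. Then $\bQ\oplus H'$ is a subalgebra, and the composite $\bQ\oplus H'\to C'\to C$ is an equivalence. This gives the section.
\end{proof}

\subsection{The reconstruction functor}

\begin{thm}\label{thm:aug}
There is a map of $E_\infty$-rings $A\to\bS$.
\end{thm}
\begin{proof}
Proposition \ref{prop:padic} gives a map $A\to\widehat\bS$. The rationalization of $\widehat\bS$ is $H\Gamma$ with $\Gamma=\widehat\bZ\otimes\bQ$. By Proposition \ref{prop:even}, Lemma \ref{lem:rational} applies to $A\otimes H\bQ\to H\Gamma$. So $A\to\widehat\bS\to H\Gamma$ factors through $H\bQ$, and we obtain an $E_\infty$-map $A\to\widehat\bS\times_{H\Gamma}H\bQ\simeq\bS$.
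\end{proof}

Fix such a map, and define
\[
\Psi(E)=\bS\otimes_AE^\tau\qquad\text{for }E\in\Bor.
\]
Extend $(-)^\tau$ and $\Psi$ to $\Borfil$ by \eqref{eq:extend}. Lemma \ref{lem:tau} gives the following.

\begin{cor}\label{cor:psi}
The functor $\Psi:\Bor\to\Sp$ is exact, vanishes on $\cI$, and is symmetric monoidal on $\cB$. For a finite pointed $S^1$-CW complex $K$, there is a natural equivalence $\Psi(K)\simeq K^{S^1}$. For a finite spectrum $Y$, the composite $Y\to Y^{hS^1}\to Y^\tau\to\Psi(Y)$ is an equivalence.
\end{cor}
\begin{proof}
The second assertion holds because $K/K^{S^1}\in\cI$. The third reduces by exactness to $Y=\bS$, where the composite is the ring map $\bS\to A\to\bS$.
\end{proof}

\begin{rk}[Why the construction is not explicit]\label{rk:choice}
Every functor of this kind is discontinuous on the profinite group $\pi_1\bS^{hS^1}=\lim_l\pi^{-1}(\mathbb{CP}^l_+)$. To see this, let $t_1:\Sigma\bS\to S^1_+\to\bS$ be the dual of the projection followed by the projection. Its underlying class is the Lie-framed circle $\eta$. Its pullback $t_d$ along the $d$-th power map factors through $(S^1/C_d)_+$. If $e$ is the order of the reduced group $\widetilde\pi^{-1}(\mathbb{CP}^l)$, then the $e$-th power map acts by zero on the associated graded of its skeletal filtration. So $t_d$ and $\eta$ agree on $\mathbb{CP}^l$ whenever $e^l$ divides $d$, and $t_{d!}\to\eta$. But an exact functor which fixes $\bS$ and kills $\cI$ sends $\eta$ to $\eta$ and every $t_d$ to $0$. This accounts for the ultrafilter. It is also the reason why, unlike \cite{CK24}, we do not complete the localization.
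\end{rk}

\section{The stable homotopy type from spectral symplectic cohomology}

\subsection{Review of the Floer-theoretic input}\label{sec:input}
Let $M$ be a Liouville manifold of dimension $2n$ with a stable framing $TM\oplus\bC^l\cong\bC^{n+l}$. Put $Y_M=\Sigma^\infty(M/\partial_\infty M)$. Call a contact form on $\partial_\infty M$ \emph{generic} if its closed Reeb orbits, including multiple covers, are nondegenerate and have pairwise distinct periods. Such forms are $C^\infty$-dense. For a generic form, the following is established in \cite{CK23,CK24}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $SH_S(M,\bS)$ is represented by a sequence $X_k=HF_S(H_k,\bS)$, where the $H_k$ are approximately autonomous Hamiltonians of slopes $a_k\to\infty$. Its class in $\Borfil$ is independent of the choices, including the contact form \cite[\S1.2, \S3.4, \S4.3]{CK24}.
\item\label{F2} There are equivariant PSS maps $Y_M\to X_k$, compatible up to homotopy with the maps $X_k\to X_{k+1}$ \cite[Prop.\ 5.1]{CK24}.
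\item\label{F3} Each $X_k$ has a finite equivariant filtration $X_k^{<b}$, indexed by the numbers $b\in(0,a_k]$ which are not periods. For small $b$ the PSS map is an equivalence $Y_M\simeq X_k^{<b}$, and $X_k^{<a_k}=X_k$. The filtration jumps only at periods. At the period of an orbit $\gamma$ of multiplicity $d$, the subquotient is the Thom spectrum $(S^1/C_d)^{\nu_\gamma}$ of a virtual equivariant index bundle \cite[Prop.\ 5.1, Prop.\ 6.7]{CK24}.
\end{enumerate}
In \ref{F3} we have reindexed the action filtration of \cite{CK24} by period. In particular $X_k\in\cB$, and the cofibre of $Y_M\to X_k$ lies in $\cI$.

\subsection{The main theorem and its applications}

\begin{thm}\label{thm:main}
For every stably framed Liouville manifold $M$, the PSS map induces an equivalence
\[
\Psi(SH_S(M,\bS))\simeq\Sigma^\infty(M/\partial_\infty M).
\]
Moreover, up to equivalence, $\Sigma^\infty(M/\partial_\infty M)$ is the only spectrum $Y$ with $A\otimes Y\simeq SH_S(M,\bS)^\tau$ as $A$-modules.
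\end{thm}
The second assertion describes the reconstructed homotopy type without reference to any choice.
\begin{proof}
By \ref{F3} and Lemma \ref{lem:tau}, the PSS map induces an equivalence $A\otimes Y_M\simeq X_k^\tau$ for every $k$. By \ref{F2}, all the maps $X_k^\tau\to X_{k+1}^\tau$ are then equivalences. Hence $SH_S(M,\bS)^\tau\simeq A\otimes Y_M$ as $A$-modules. Both assertions follow by base change along the map of Theorem \ref{thm:aug}, since $\bS\otimes_A(A\otimes Y)\simeq Y$ for every spectrum $Y$.
\end{proof}

\begin{cor}\label{cor:type}
The filtered $S^1$-equivariant homotopy type of $SH_S(M,\bS)$ determines $\dim M$ and the spectrum $\Sigma^\infty M_+$. If $M$ is connected, it also determines $\Sigma^\infty M$. For every spectrum $R$, and naturally in $R$,
\[
R^*(\Psi(SH_S(M,\bS)))\cong R_{2n-*}(M).
\]
\end{cor}
\begin{proof}
The top degree in which $Y_M$ has nonzero homology is $2n$. Atiyah duality and the stable framing give $\Sigma^\infty M_+\simeq\Sigma^{2n}F(Y_M,\bS)$, and this also yields the last assertion. For connected $M$, the spectrum $\Sigma^\infty M$ is the cofibre of either generator of $\pi_0\Sigma^\infty M_+\cong\bZ$.
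\end{proof}

There is also a statement at each finite slope, in which no localization appears.

\begin{cor}
For every $k$, the map $\Sigma^\infty(M/\partial_\infty M)\to HF_S(H_k,\bS)^{hS^1}$ adjoint to the PSS map admits a retraction.
\end{cor}
\begin{proof}
By Corollary \ref{cor:psi}, its composite with $X_k^{hS^1}\to\Psi(X_k)\simeq\Psi(Y_M)$ is an equivalence.
\end{proof}

\begin{rk}
For any spectrum $R$, the functor $F(-,R)^\tau$ vanishes on $\cI$, so $\lim_kF(X_k,R)^\tau\simeq F(Y_M,R^\tau)$. If $R$ is a complex oriented ring spectrum, the homotopy groups of $F(X_k,R)^\tau$ are obtained from $R^*((X_k)_{hS^1})$ by inverting the Euler classes of all the $L^i$. These are the groups which are completed in \cite[Thm.\ 4.1]{CK24}.
\end{rk}

\section{Products with \texorpdfstring{$\bC$}{C}}

\subsection{The computation and its applications}
Throughout this section, $N\times\bC$ has the product Liouville form and the product stable framing.

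\begin{thm}\label{thm:product}
Let $N$ be a stably framed Liouville manifold and let $M=N\times\bC$. Then $SH_S(M,\bS)$ is equivalent in $\Borfil$ to
\[
S^{V_1}\otimes Y_M\to S^{V_2}\otimes Y_M\to S^{V_3}\otimes Y_M\to\cdots.
\]
\end{thm}

The maps in this sequence are nonequivariantly null, which confirms an expectation stated in \cite[Rmk.\ 3.3]{CK24}. Together with Corollary \ref{cor:type} and Atiyah duality, the theorem gives:

\begin{cor}\label{cor:iff}
Let $N$ and $N'$ be stably framed Liouville manifolds. The filtered equivariant spectra $SH_S(N\times\bC,\bS)$ and $SH_S(N'\times\bC,\bS)$ are equivalent if and only if $\dim N=\dim N'$ and $\Sigma^\infty N_+\simeq\Sigma^\infty N'_+$. \qed
\end{cor}

Every finite complex is homotopy equivalent to a stably framed Weinstein manifold of any large enough even dimension. Indeed, take a regular neighbourhood $U\subset\bR^d$ and apply Eliashberg's existence theorem \cite[Ch.\ 13]{CE12} to $U\times D^d\subset\bC^d$. Hence \emph{a homotopy invariant of $M$ can be read off from $SH_S(M,\bS)$, for all $M$, if and only if it depends only on $\Sigma^\infty M_+$.} An acyclic complex with nontrivial fundamental group shows that $\pi_1$ cannot be read off. The pair $S^2\times S^2$ and $S^2\vee S^2\vee S^4$ shows the same for the cup product.

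\begin{exmp}\label{ex:genus}
Let $\theta$ generate $\pi_8(S^5)\cong\pi_3\bS\cong\bZ/24$. For $i=1,5$, choose stably framed Weinstein manifolds $N_i\simeq S^5\cup_{i\theta}e^9$ of the same dimension, and put $M_i=N_i\times\bC$. A stable equivalence between them would have degree $\pm1$ on both cells, and so would force $5\theta=\pm\theta$. By Corollary \ref{cor:type}, the filtered equivariant spectra $SH_S(M_i,\bS)$ are not equivalent.

However, $5$ is a $p$-local unit for $p\neq5$, and $\theta$ vanishes $5$-locally. So $Y_{M_1}$ and $Y_{M_5}$ become equivalent after localizing at any prime. They also become equivalent after smashing with a complex oriented ring spectrum $R$, because $\theta$ maps to zero in $\pi_3R$. By Theorem \ref{thm:product}, both statements hold for the filtered equivariant spectra $SH_S(M_i,\bS)$ as well.
\end{exmp}

\subsection{The strategy for the proof}
The theorem reduces to a vanishing statement for iterated Tate constructions.

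\begin{lem}\label{lem:criterion}
Let $M$ be a stably framed Liouville manifold, and let $X_k$ be as in \ref{F1}. Suppose that $\colim_k\Theta_p^jX_k=0$ for every prime $p$ and every $j\geq0$. Then $SH_S(M,\bS)$ is equivalent to $(S^{V_k}\otimes Y_M)_k$.
\end{lem}
\begin{proof}
Homotopy orbits commute with colimits. So \ref{T4} and induction on $v$ give $\colim_k(\Theta_p^jX_k)^{hC_{p^v}}=0$ for all $j$ and $v$. In particular $\colim_kX_k^{tC_{p^v}}=0$.

For any $E$ and $d$, the spectrum $E^{tC_d}$ is naturally a retract of the sum of the spectra $E^{tC}$, where $C$ runs over the Sylow subgroups of $C_d$. Indeed, $d$ acts invertibly on the fibre of $E\to\prod_{p\mid d}E_p$, so $E^{tC_d}\simeq\bigoplus_{p\mid d}(E_p)^{tC_d}$. Write $C_d=C\times C'$, with $C$ the Sylow $p$-subgroup. Then $(E_p)^{hC'}\simeq(E_p)_{hC'}$ is a natural retract of $E_p$, so $(E_p)^{tC_d}$ is a natural retract of $(E_p)^{tC}\simeq E^{tC}$.

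It follows that $\colim_kX_k^{tC_d}=0$, and hence that $\colim_kX_k^{hC_d}=0$, for all $d$. This says that the colimit $X$ of the $X_k$ in $\Ind(\cB)$ is local. The cofibre of $Y_M\to X$ lies in $\Ind(\cI)$, so $X$ is the localization of $Y_M$. By Lemma \ref{lem:tau}(1), $X\simeq\widetilde S\otimes Y_M$. Now apply Lemma \ref{lem:ind}.
\end{proof}

To verify the hypothesis, we will find an action window whose orbits contribute $2c$ classes to the homology of $\Theta^jX_k$, while the Floer homology at either end of the window has dimension at most $c$. The Smith inequality then forces every class below the window to die in it. All the remaining orbits will have large index.

\subsection{Indices and underlying homology}
We need two further properties of the objects in \ref{F3}. Let $\mu(\gamma)$ be the Conley--Zehnder index of a Reeb orbit with respect to the stable framing. We grade Floer homology homologically, so that the constant orbits compute $H_*(Y_M)$. Then $\gamma$ contributes generators in degrees $n+\mu(\gamma)$ and $n+\mu(\gamma)+1$.

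\begin{lem}\label{lem:homology}
$H_*(X_k^{<b},\bF_p)$ is isomorphic to the Floer homology of any nondegenerate Hamiltonian which is linear at infinity of slope $b$.
\end{lem}
\begin{proof}
The spectrum $X_k$ is the realization of a flow category over $S^\infty$. Restricting to a point of the lowest critical circle of $S^\infty$ gives a map from the nonequivariant Floer spectrum to $X_k$, which respects the action filtrations. In the proofs of \cite[Prop.\ 5.1, Prop.\ 6.7]{CK24}, each subquotient of $X_k$ is identified, compatibly with the Morse filtration of $S^\infty$, with $S^\infty_+$ smashed with the corresponding nonequivariant subquotient. Our map becomes the inclusion of a point in $S^\infty$, so it is a filtered equivalence.

Thus $H_*(X_k^{<b})$ is the homology of the Floer subcomplex generated by the constant orbits and the orbits of period less than $b$. By the maximum principle this is the Floer homology of a Hamiltonian of slope $b$, and the latter depends only on $b$ \cite{Vit99,Sei08}.
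\end{proof}

\begin{lem}\label{lem:index}
If $\gamma$ is the $m$-fold cover of a closed orbit $\gamma'$, then $\nu_\gamma^{C_m}$ has rank $n+\mu(\gamma')$.
\end{lem}
\begin{proof}
For $m=1$ this is the grading convention. So we must show that $\nu_\gamma^{C_m}$ and $\nu_{\gamma'}$ have the same rank. In \cite[\S6]{CK24}, $\nu_\gamma$ is defined as the index bundle of a family of Cauchy--Riemann operators on a trivial bundle over $\bC$, with a small exponential weight at infinity. The asymptotic operator is the linearization of Hamilton's equation along $\gamma$, written in the stable framing, and $S^1$ acts by rotating the domain. The auxiliary data vary in a contractible space, so we may compute the fibre of $\nu_\gamma$ using an operator $D$ that is invariant under the stabilizer of $\gamma$. The rank of $\nu_\gamma^{C_m}$ is then the index of $D$ on $C_m$-invariant sections.

Deform $D$, through $C_m$-invariant operators, to $\bar\partial$ plus a small rotation-invariant term. The invariant index changes by the spectral flow of the asymptotic operators on $1/m$-periodic loops. After rescaling time by $m$, this is the spectral flow of the corresponding deformation for $\gamma'$. At the end of the deformation the two indices agree, since the kernel and cokernel consist of rotation-invariant sections.
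\end{proof}

We will also use the mean index $\widehat\mu$ \cite{SZ92,BG92}. It is a continuous homogeneous quasimorphism on the universal cover of the symplectic group. It is additive under direct sums, and equals $2$ on the loop $e^{2\pi it}$. Through the stable framing, it assigns a number to the linearized flow along any Hamiltonian trajectory. For a closed Reeb orbit $\gamma$ on a hypersurface, this number does not depend on the Hamiltonian used to define the hypersurface, and $|\mu(\gamma)-\widehat\mu(\gamma)|\leq n$.

\subsection{Constructing resonant contact forms}

\begin{prop}\label{prop:forms}
Let $M=N\times\bC$. There is an integer $c$ with the following property. For all integers $m,B\geq1$, there are a generic contact form on $\partial_\infty M$ and numbers $0<a^-<a^+$, which are not periods, such that:
\begin{enumerate}
\item Exactly $c$ closed orbits have period in $(a^-,a^+)$, and they are the $m$-fold covers of orbits $\gamma'_1,\dots,\gamma'_c$. The indices $\mu(\gamma'_i)$ differ pairwise by at least $3$. Each has the same parity as the index of the underlying simple orbit.
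\item Every closed orbit of period at least $a^-/m$ has index at least $B$.
\item For $b=a^\pm$, there is a nondegenerate Hamiltonian, linear at infinity of slope $b$, with at most $c$ one-periodic orbits.
\end{enumerate}
\end{prop}
\begin{proof}
Write $Z$ for the Liouville vector fields of $N$ and of $M$. Choose an exhausting Morse function $\rho$ on $N$ with $Z\rho=\rho$ outside a compact set. After multiplying by a small constant and perturbing, we may assume that $|Z\rho-\rho|\leq1/2$ and that the critical values are distinct rational numbers. Let $c$ be the number of critical points. For a critical point $q$, put $\kappa_q=1-\rho(q)\in[1/2,3/2]$. Choose $\ell>0$ such that the numbers $e_q=\ell/\kappa_q$ are integers. They are pairwise distinct.

Choose $t_0>0$ so small that the Hamiltonian flow of $\rho$ has no nonconstant closed orbit of period at most $t_0$ in $\{\rho\leq1\}$ \cite{Yor69}. Require also that its linearization at each critical point has no eigenvalue $1$ at times in $(0,t_0]$. Let $C_0$ bound $|\widehat\mu|$ on all trajectories of $\rho$ in $\{\rho\leq1\}$ of duration at most $t_0$. Put $a=t_0/4$. For a large integer $s$, set
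\[
\epsilon=\frac{a}{sm\ell},\qquad w=\pi|z|^2,\qquad K(x,z)=\rho(x)+\frac w\epsilon.
\]
We have $ZK=K+(Z\rho-\rho)$. So $ZK>0$ on $\{K\geq1\}$, and $1/2\leq ZK\leq3/2$ on $\Sigma=\{K=1\}$. Thus $\Sigma$ defines a contact form on $\partial_\infty M$, with Reeb field $X_K/ZK$. The flow of $K$ is the product of the flow of $\rho$ with the rotation of $\bC$ of period $\epsilon$. The required form will be that of $\Sigma'=\{K'=1\}$, for a $C^\infty$-small perturbation $K'$ of $K$ which makes the form generic. The perturbation is chosen after $s$ and $a^\pm$.

\emph{Proof of (1).} A closed Reeb orbit on $\Sigma$ of period at most $2a$ has period at most $t_0$ as an orbit of $K$. Its projection to $N$ is therefore constant. So it is a cover $\gamma_q^i$ of the circle $\gamma_q=\{q\}\times\{w=\epsilon\kappa_q\}$, with $i\epsilon\leq t_0$. The Reeb period of $\gamma_q^i$ is $i\epsilon\kappa_q=ai/(sme_q)$. Its linearized return map is the time-$i\epsilon$ linearized flow of $\rho$ at $q$. By the choice of $t_0$, the orbit is nondegenerate, and the sign of the determinant of the identity minus this map does not depend on $i$. Hence the parity of $\mu(\gamma_q^i)$ does not depend on $i$. Moreover
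\[
|\mu(\gamma_q^i)-2i|\leq C_0+n.
\]
The orbits of period exactly $a$ are the $m$-fold covers of the $c$ orbits $\gamma_q^{se_q}$. For large $s$, the indices of the latter differ pairwise by at least $3$. Choose $a/2<a^-<a<a^+<2a$ such that $a$ is the only period in $[a^-,a^+]$. Under a small perturbation, the orbits of period at most $a^+$ persist with their indices and multiplicities, and no new ones appear. This gives (1).

\emph{Proof of (2).} Every trajectory of $K$ on $\Sigma$ of duration $t_0$ has mean index at least $2t_0/\epsilon-C_0$. So every trajectory of $K'$ on $\Sigma'$ of duration $t_0$ has mean index at least $2t_0/\epsilon-C_0-1$. Let $\gamma$ be a closed orbit of $K'$ on $\Sigma'$ of period $t$, and let $C_1$ be the defect of $\widehat\mu$. Cutting high iterates of $\gamma$ into arcs of duration $t_0$ and using homogeneity, we get
\[
\widehat\mu(\gamma)\geq\frac t{t_0}\Big(\frac{2t_0}\epsilon-C_0-1-C_1\Big)\geq\frac t\epsilon
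\]
once $s$ is large. Since $ZK'\leq2$ on $\Sigma'$, a Reeb period of at least $a^-/m$ implies $t\geq a/(4m)$. In that case $\mu(\gamma)\geq s\ell/4-n$, which exceeds $B$ for large $s$.

\emph{Proof of (3).} Let $r$ and $r'$ be the radial coordinates of $\Sigma$ and $\Sigma'$. Thus $Zr=r$ and $r|_\Sigma=1$, and we extend $r$ by zero over the skeleton. We may write $r=r(x,w)$. This function is smooth in $(x,w)$ wherever it is positive, in particular for $w>0$. For small $\delta>0$, define a smooth function on $M$ by $r_\delta(x,z)=r(x,w+\delta)$.

We first find the one-periodic orbits of $br_\delta$. On $\{z\neq0\}$, the substitution $w\mapsto w+\delta$ is a symplectic embedding which carries $r_\delta$ to $r$. Since $b$ is not a period, there are no orbits there. On the invariant submanifold $\{z=0\}$, the flow of $r_\delta$ is the projection to $N$ of the flow of $r$ on $\{w=\delta\}$. The Liouville flow carries each trajectory of $r$ to a Reeb trajectory on $\Sigma$. The projection of the latter to $N$ is a trajectory of $\rho$, traversed with speed at most $2$. As $2b\leq t_0$, it closes up at time $b$ only if it is constant.

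So $br_\delta$ has one orbit for each critical point $q$, and this orbit is constant. It is the point of $N\times\{0\}$ lying under the circle in which the Liouville flow of $\gamma_q$ meets $\{w=\delta\}$. We have $dr=dK/ZK$ along $\Sigma$. Hence the linearized time-one map at this point is conjugate to the direct sum of the time-$b/\kappa_q$ linearized flow of $\rho$ at $q$ and the rotation of $\bC$ through $2\pi b/(\epsilon\kappa_q)$. Neither summand has eigenvalue $1$, because $b/\kappa_q\leq t_0$ and $b$ is not a period.

Finally, let $\chi$ be a cutoff function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put
\[
H=(1-\chi(r))\,br_\delta+\chi(r)\,br'.
\]
If $\delta$ and the perturbation are small, then $H$ is $C^2$-close to $br$ on the compact set $\{1/2\leq r\leq3\}$. As $br$ has no one-periodic orbit there, no one-periodic orbit of $H$ meets $\{1\leq r\leq2\}$. There are none in $\{r>2\}$, where $H=br'$. The remaining ones are orbits of $br_\delta$. This proves (3).
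\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
Fix a prime $p$ and integers $j\geq0$ and $B\geq1$. Take the contact form of Proposition \ref{prop:forms} for $m=p^j$. Let $k$ satisfy $a_k>a^+$, and put $X^\pm=X_k^{<a^\pm}$ and $Q=X^+/X^-$.

By \ref{F3}, Lemma \ref{lem:segal} and Lemma \ref{lem:index}, the spectrum $\Theta^jQ$ has a filtration with $c$ subquotients. Up to $p$-completion, the $i$-th one is the Thom spectrum of a virtual bundle of rank $n+\mu(\gamma_i')$ over a circle. This bundle is orientable. Indeed, a generator $g$ of a finite cyclic group acts on a real representation $U$ with determinant $(-1)^{\dim U-\dim U^g}$. In our case the exponent is the difference between the indices of $\gamma'_i$ and of its underlying simple orbit, by Lemma \ref{lem:index}, and it is even.

So each subquotient has one mod $p$ homology class in each of the degrees $n+\mu(\gamma'_i)$ and $n+\mu(\gamma'_i)+1$. Since the indices differ pairwise by at least $3$, no cancellation is possible, and
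\[
h(\Theta^jQ)=2c.
\]
On the other hand, Lemma \ref{lem:smith}, Lemma \ref{lem:homology} and Proposition \ref{prop:forms}(3) give
\[
h(\Theta^jX^\pm)\leq h(X^\pm)\leq c.
\]
The long exact sequence now shows that $\Theta^jX^-\to\Theta^jX^+$ is zero on mod $p$ homology. The same then holds for $\Theta^jX^-\to\Theta^jX_k$.

The subquotients of $X_k/X^-$ come from orbits $\gamma$ of period greater than $a^-$. If $m$ does not divide the multiplicity of $\gamma$, then $\Theta^j$ kills the corresponding subquotient. Otherwise $\gamma$ is the $m$-fold cover of an orbit of period greater than $a^-/m$. By Lemma \ref{lem:index} and Proposition \ref{prop:forms}(2), $\Theta^j$ of the subquotient is then $B$-connective. Hence $\Theta^jX^-\to\Theta^jX_k$ is surjective on mod $p$ homology in degrees below $B$. As this map is also zero,
\[
H_i(\Theta^jX_k,\bF_p)=0\qquad\text{for }i<B.
\]

If $j\geq1$, then $\Theta^jX_k$ is bounded below and $p$-complete, so it is $B$-connective. If $j=0$, the contact form does not depend on $p$, so the vanishing holds for all primes, and the finite spectrum $X_k$ is again $B$-connective. In either case $\colim_k\Theta^jX_k$ is $B$-connective. By \ref{F1} and \eqref{eq:extend}, this colimit does not depend on the contact form. Since $B$ is arbitrary, it vanishes, and Lemma \ref{lem:criterion} completes the proof. \qed

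\end{document}
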